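\documentclass[10pt]{amsart}

\usepackage{amsmath, amssymb}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Mss}{\cM^{\theta\text{-ss}}_{(r,r)}(\Gamma)}
\newcommand{\Ms}{\cM^{\theta\text{-s}}_{(r,r)}(\Gamma)}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}

\newtheorem{prop}{Proposition}[section]
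\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\title[Ulrich bundles on $V_5$ and invertible matrices]{Ulrich bundles on the Fano 3-fold $V_5$ \\ and invertible matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lee and Park describing the moduli of Ulrich bundles on the Fano 3-fold $V_5$ by the Kronecker quiver with 3 arrows. Ulrich bundles of rank $r$ correspond to the representations for which one explicit $5r \times 5r$ matrix is invertible, so that existence and stability become questions of linear algebra. The proof needs no derived categories, Serre correspondence or deformation theory. It identifies the whole moduli space, strictly semistable points included, with an affine open subset of the quiver moduli space.
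\end{abstract}

\maketitle

\section{Introduction}

Ulrich bundles are now known to exist on many projective varieties, but their moduli spaces have been described in all ranks for only a few. One of these is $V_5$, the smooth Fano 3-fold with Picard number 1, index 2 and degree 5. Lee and Park showed in \cite{LP} that the stable Ulrich bundles of any rank $r \geq 2$ on $V_5$ form a nonempty open subset of a moduli space of representations of the Kronecker quiver $\Gamma$ with 3 arrows.

Their proof passes from bundles to representations by means of Orlov's full exceptional collection \cite{Orlov}, Faenzi's resolution of the diagonal \cite{Faenzi} and the semistability of tensor products. For existence, it starts from the bundles of rank 2 and 3 of Beauville \cite{Beauville} and Arrondo and Costa \cite{AC}, and deforms their extensions following Casanellas and Hartshorne \cite{CH}. Later, Ciliberto, Flamini and Knutsen proved existence and smoothness for del Pezzo 3-folds in general \cite{CFK}, and Comaschi and Faenzi constructed stable instanton bundles of every rank \cite{CF}. Both papers use the Serre correspondence and deform extensions by induction on the rank. In rank 2, Qin extended the quiver description to a compactification \cite{Qin}.

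The purpose of this paper is to give an elementary proof of the theorem of Lee and Park, in the following slightly stronger form (the detailed statements are Theorem \ref{main} and Corollary \ref{derived}).

\begin{theo}\label{intro}
Let $r \geq 2$. The moduli space of Ulrich bundles of rank $r$ on $V_5$ is isomorphic to an affine open subset of the moduli space of semistable representations of $\Gamma$ with dimension vector $(r,r)$. Under this isomorphism stable bundles correspond to stable representations, and they form a nonempty smooth irreducible variety of dimension $r^2+1$. Consequently $V_5$ is Ulrich-wild.
\end{theo}

Let $a_1,a_2,a_3$ be a basis of $\mathfrak{sl}_2$, acting on its irreducible module of dimension 5. We show that Ulrich bundles are equivalent to triples of matrices $(T_1,T_2,T_3)$ such that
$$ \delta = T_1 \otimes a_1 + T_2 \otimes a_2 + T_3 \otimes a_3 $$
is invertible. The triple is obtained from the bundle by two universal extensions. Semistability of the triple is then the fact that a restriction of an injective map is injective, and existence comes down to five eigenvalues of a Casimir operator. Besides textbook results, we use only the general facts on moduli spaces recalled in Subsections \ref{ss:ulrich} and \ref{ss:quiver}.

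Several ingredients come from earlier work. The $\mathfrak{sl}_2$-symmetry of $V_5$ goes back to Mukai and Umemura \cite{MU}, and the model by commuting matrices is that of Iliev and Manivel \cite{IM}. The sequence \eqref{jacobi} and Lemma \ref{cohomology} are known (cf. \cite{Orlov, Faenzi}), and we include their short proofs. Killing cohomology by extensions and then applying a splitting criterion is the method of Horrocks \cite{Horrocks}; see \cite{Ottaviani, AG} for Grassmannians and \cite[Sections 5 and 6]{Faenzi} for $V_5$. For bundles of rank 2, the map $\delta$ occurs in the monad description of instantons by Kuznetsov \cite{Kuznetsov} (see also \cite{FaenziInst, Sanna}), and $\det\delta$ is a semi-invariant of the kind introduced by Schofield \cite{Schofield}. What we add is the direct proof that $\delta$ classifies Ulrich bundles in every rank, and the existence proof which results from it.

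\bigskip

\noindent
\textbf{Conventions}.
Schemes are of finite type over $\CC$, and representations have finite dimension. A sheaf is \emph{acyclic} if all its cohomology groups, including $H^0$, vanish. Stability of sheaves means Gieseker stability.

\section{Preliminaries}

We first state the general results that we quote, and then prove the two lemmas on $V_5$ that we need.

\subsection{Ulrich bundles}\label{ss:ulrich}

\begin{defi}
A vector bundle $E$ on a smooth projective variety $Y \subset \PP^N$ is \emph{Ulrich} if $E(-j)$ is acyclic for $1 \leq j \leq \dim Y$. The variety $Y$ is \emph{Ulrich-wild} if it carries families of indecomposable Ulrich bundles with arbitrarily many moduli.
\end{defi}

\begin{theo}[Lemma 2.6 and Theorem 2.9 of \cite{CH}]\label{CH}
Ulrich bundles on $Y$ are semistable and all have the same reduced Hilbert polynomial. If $E$ is Ulrich and $E' \subset E$ is a subsheaf of the same slope with torsion-free quotient, then $E'$ and $E/E'$ are Ulrich bundles.
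\end{theo}

Thus an Ulrich bundle is stable if and only if it contains no Ulrich bundle of smaller positive rank. Also, a semistable sheaf is an Ulrich bundle if and only if its Jordan--H\"older factors are. As the Ulrich condition is open, the S-equivalence classes of Ulrich bundles of rank $r$ form an open subscheme $M(r)$ of the moduli space of semistable sheaves. We write $M^s(r)$ for its stable locus.

The moduli space of semistable sheaves universally corepresents its moduli functor \cite[Theorem 4.3.4]{HL}. So every family of Ulrich bundles of rank $r$ over a scheme $S$ has a classifying morphism $S \to M(r)$. Any rule which assigns to such families morphisms from $S$ to a fixed scheme $Z$, compatibly with base change, is induced by a unique morphism $M(r) \to Z$.

\subsection{Quiver representations}\label{ss:quiver}

A representation $W$ of $\Gamma$ consists of two vector spaces and three linear maps $T_1,T_2,T_3 \colon W_0 \to W_1$. We put $\theta(W)=\dim W_0-\dim W_1$.

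\begin{defi}
A nonzero representation $W$ with $\theta(W)=0$ is \emph{semistable} (resp. \emph{stable}) if $\theta(W') \leq 0$ (resp. $\theta(W')<0$) for all subrepresentations $0 \neq W' \subsetneq W$.
\end{defi}

The representations with $W_0=W_1=\CC^r$ form the affine space $\cR=\End(\CC^r)^{\oplus 3}$, on which $G=(\GL_r \times \GL_r)/\CC^*$ acts by change of bases.

\begin{theo}[\cite{King}; see also Section 3 of \cite{Reineke}]\label{King}
The loci $\cR^{s} \subset \cR^{ss} \subset \cR$ of stable and semistable representations are open. There is a good quotient $\pi \colon \cR^{ss} \to \Mss$ by $G$, and two representations have the same image if and only if they have the same stable Jordan--H\"older factors. The image $\Ms$ of $\cR^s$ is open and, if nonempty, smooth of dimension $\dim \cR-\dim G=r^2+1$.
\end{theo}

\subsection{Fano 3-fold $V_5$}

Write $\mathfrak{sl}_3=A \oplus V$, where $A$ consists of the skew-symmetric matrices and $V$ of the traceless symmetric ones. Then $A \cong \mathfrak{sl}_2$, the bracket makes $V$ the irreducible $A$-module of dimension 5, and $[V,V] \subset A$. The trace form is nondegenerate on $A$ and on $V$, and we use it to identify $V^*$ with $V$. Each $a \in A$ defines a skew form
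\begin{equation}\label{form}
\omega_a(u,v)=\tr([a,u]\,v)=\tr(a\,[u,v])
\end{equation}
on $V$. These forms cut out a linear section $X \subset \Gr(2,V)$, whose points $x$ are the 2-dimensional spaces $U_x \subset V$ of commuting matrices.

The hyperplane section $\omega_a=0$ is singular at $x$ only if $[a,U_x]=0$. This never happens for $a \neq 0$, because a nonzero element of $\mathfrak{sl}_2$ has kernel of dimension at most one on an irreducible module. So $X$ is a smooth 3-fold of degree 5. By adjunction and the Lefschetz theorem, its canonical bundle is $\cO(-2)$ and $\cO(1)$ generates $\Pic X$. Hence $X$ is $V_5$, which is unique up to isomorphism \cite{IP}.

On $X$ we have the tautological sequences
\begin{equation}\label{taut}
0 \to U \to V \otimes \cO \to Q \to 0, \qquad 0 \to Q^* \to V \otimes \cO \to U^* \to 0,
\end{equation}
where $Q^*=U^{\perp}$. As $U$ and $Q$ have ranks 2 and 3, we have $U^* \cong U(1)$, $\wedge^2 Q^* \cong Q(-1)$ and $\wedge^2 Q \cong Q^*(1)$.

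\begin{lemm}\label{sequences}
Let $o \in X$ be the space of traceless diagonal matrices and $I_o$ its ideal sheaf. There are exact sequences
\begin{gather}
0 \to Q(-1) \to A \otimes U \xrightarrow{\ \beta\ } Q^* \to 0, \qquad \beta(a \otimes u)=[a,u], \label{jacobi} \\
0 \to \cO(-1) \to Q(-1) \to Q^* \to I_o \to 0. \label{koszul}
\end{gather}
\end{lemm}

\begin{proof}
If $v \in V$ commutes with $U_x$, then $v \in U_x$. Otherwise $X$ would contain the plane $\Gr(2,U_x+\CC v)$, whereas every surface in $X$ has degree divisible by 5. By \eqref{form}, this says that $[A,U_x]^{\perp}=U_x$, so $\beta$ maps onto $Q^*$. It also says that
$$ v \otimes (u_1 \wedge u_2) \longmapsto [v,u_1] \otimes u_2-[v,u_2] \otimes u_1 $$
induces a fiberwise injective map $Q \otimes \wedge^2 U \to A \otimes U$. By the Jacobi identity, $\beta$ sends the right-hand side to $[v,[u_1,u_2]]=0$. The ranks in \eqref{jacobi} are $3,6,3$, so the sequence is exact.

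The matrix $v=\operatorname{diag}(1,0,-1)$ gives a section of $Q$. Its zero scheme is the subscheme of $\PP(V/\CC v) \subset \Gr(2,V)$ defined by the linear equations $[v,w]=0$ in $w$, which is the reduced point $o$. The Koszul complex of this section is \eqref{koszul}.
\end{proof}

\begin{lemm}\label{cohomology}
The following hold on $X$.
\begin{enumerate}
\item The bundles $U$, $U(-1)$, $Q^*$, $Q^*(-1)$, $U \otimes U$ and $Q \otimes U$ are acyclic.
\item The bundles $U^*$, $U^* \otimes U$ and $Q \otimes Q^*$ have no higher cohomology, and their spaces of sections are $V$, $\CC$ and $\CC$.
\item $\Hom(U,Q^*)=A$, where $a \in A$ acts by $u \mapsto [a,u]$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $\cU$ be the tautological subbundle on $\Gr(2,V)$ and let $0 \leq k \leq 2$. By Bott's theorem \cite{Bott}, the cohomology of $\Sym^k \cU^*$ is $\Sym^k V^*$ in degree 0, and $(\Sym^k \cU^*)(-j)$ is acyclic when $(k+4-j,3-j,2,1,0)$ has a repeated entry, that is, for $1 \leq j \leq k+4$. The Koszul resolution of $\cO_X$ involves the twists $0,-1,-2,-3$. Hence on $X$ the cohomology of $\Sym^k U^*$ is again $\Sym^k V^*$, and $(\Sym^k U^*)(-j)$ is acyclic for $1 \leq j \leq k+1$. Since $U^* \otimes U^*=\Sym^2 U^* \oplus \cO(1)$, this proves all the assertions not involving $Q$.

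Now \eqref{taut} shows that $Q^*$, $Q^*(-1)$ and $Q \otimes U$ are acyclic, and that
$$ H^i(Q \otimes Q^*) \cong H^{i+1}(U \otimes Q^*) \cong H^i(U \otimes U^*). $$
For (3), tensor \eqref{jacobi} with $U^*$ and note that $Q(-1) \otimes U^* \cong Q \otimes U$ is acyclic.
\end{proof}

\section{Ulrich bundles on $V_5$}

We first classify Ulrich bundles by matrices. We then give examples of rank 2 and 3, and deduce the theorem.

\subsection{Generalities on Ulrich bundles and matrices}

Fix a basis $a_1,a_2,a_3$ of $A$, orthonormal for a multiple of the trace form. We choose the multiple so that the Casimir element $C=\sum a_i^2$ acts by $n^2-1$ on the irreducible $A$-module $L_n$ of dimension $n$.

\begin{defi}
A representation $W$ of $\Gamma$ is \emph{nondegenerate} if the linear map
$$ \delta_W=\sum_{i=1}^3 T_i \otimes \ad a_i \colon W_0 \otimes V \to W_1 \otimes V $$
is bijective. This implies $\dim W_0=\dim W_1$.
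\end{defi}

For any $W$, the constant map $\delta_W$ restricts to a map of subbundles
$$ f_W \colon W_0 \otimes U \to W_1 \otimes Q^*. $$
By Lemma \ref{cohomology}(3), every morphism $W_0 \otimes U \to W_1 \otimes Q^*$ arises in this way from a unique triple $(T_1,T_2,T_3)$. We put $E_W=(\Coker f_W)(1)$.

\begin{prop}\label{criterion}
A representation $W$ is nondegenerate if and only if $f_W$ is injective and $E_W$ is an Ulrich bundle. In this case $E_W$ has rank $\dim W_0$.
\end{prop}

\begin{proof}
If $W$ is nondegenerate, then $f_W$ is injective on every fiber, so $E_W$ is a vector bundle of rank $3\dim W_1-2\dim W_0=\dim W_0$. For both implications we may therefore assume that we have an exact sequence of vector bundles
\begin{equation}\label{resolution}
0 \to W_0 \otimes U \xrightarrow{\ f_W\ } W_1 \otimes Q^* \to E_W(-1) \to 0.
\end{equation}
By Lemma \ref{cohomology}(1), $E_W(-1)$ and $E_W(-2)$ are acyclic. So are $Q(-2)$ and $U^*(-2)$, by Serre duality. Hence the inclusions of $U(-2)$ and $Q^*(-2)$ into $V \otimes \cO(-2)$ induce isomorphisms on cohomology, which is thus $V$ in degree 3 for both. The map induced by $f_W(-2)$ on cohomology is therefore $\delta_W$, and $E_W(-3)$ is acyclic exactly when $\delta_W$ is bijective.
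\end{proof}

To see that all Ulrich bundles arise in this way, we use a criterion for triviality.

\begin{lemm}\label{trivial}
Let $P$ be a vector bundle on $X$ such that $P(-1)$, $P \otimes U$ and $P^* \otimes U$ are acyclic. Then $P$ is trivial.
\end{lemm}

\begin{proof}
The bundle $P \otimes U(-1)$ is Serre dual to $P^* \otimes U$, so it is acyclic. Then \eqref{taut}, \eqref{jacobi} and \eqref{koszul} show in turn that $P \otimes Q(-1)$, $P \otimes Q^*$ and $P \otimes I_o$ are acyclic. Hence the evaluation map $H^0(P) \otimes \cO \to P$ is an isomorphism at $o$, and its determinant is a nonzero section $s$ of $\det P$. By Serre duality $P^*$ satisfies the same hypotheses, so $\det P^*$ has a nonzero section $s'$. The product $ss'$ is a nonzero constant, and thus $s$ vanishes nowhere.
\end{proof}

\begin{prop}\label{classification}
Every Ulrich bundle $E$ on $X$ is isomorphic to $E_W$ for a nondegenerate representation $W$.
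\end{prop}

\begin{proof}
Put $F=E(-1)$, so that $F$, $F(-1)$ and $F(-2)$ are acyclic. We claim that $F \otimes U$ has cohomology only in degree 1. It has no sections, since it is contained in $F \otimes V$. The second sequence in \eqref{taut}, tensored with $F(-1)$, gives
$$ H^i(F \otimes U) \cong H^{i+1}(F \otimes Q^*(-1)). $$
This vanishes for $i=3$. It vanishes for $i=2$ because $Q^*(-1) \cong (\wedge^2 Q)(-2)$ is a quotient of $\wedge^2 V \otimes \cO(-2)$ and $H^3$ is right exact. The claim follows. By Serre duality $F^*$, $F^*(-1)$ and $F^*(-2)$ are acyclic, so the claim holds for $F^* \otimes U$ as well.

Let $W_0=\Ext^1(F,U)^*$ and form the universal extension
$$ 0 \to W_0 \otimes U \to N \to F \to 0. $$
The connecting map $\Hom(W_0 \otimes U,U) \to \Ext^1(F,U)$ is bijective by construction. All other groups $\Ext^i(W_0 \otimes U,U)$ and $\Ext^i(F,U)$ vanish, by Lemma \ref{cohomology}(2) and the claim. So $N^* \otimes U$ is acyclic. By Lemma \ref{cohomology}(1), $N$ and $N(-1)$ are acyclic, and $N \otimes U$ has the same cohomology as $F \otimes U$.

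Let $W_1=\Ext^1(U^*,N)$ and form the universal extension
$$ 0 \to N \to P \to W_1 \otimes U^* \to 0. $$
Applying $\Hom(U^*,-)$, we see in the same way that $P \otimes U$ is acyclic. The bundle $P^* \otimes U$ is acyclic because $N^* \otimes U$ and $U \otimes U$ are, and $P(-1)$ is acyclic because $N(-1)$ and $U$ are. By Lemma \ref{trivial}, $P$ is trivial.

As $N$ is acyclic, $H^0(P) \to H^0(W_1 \otimes U^*)=W_1 \otimes V$ is bijective. So $P \to W_1 \otimes U^*$ is the tautological map $W_1 \otimes V \otimes \cO \to W_1 \otimes U^*$, and its kernel $N$ is $W_1 \otimes Q^*$. The first extension now has the form \eqref{resolution}, and $W$ is nondegenerate by Proposition \ref{criterion}.
\end{proof}

The representation $W$ depends functorially on $F=E(-1)$. Indeed, applying Lemma \ref{cohomology} to \eqref{resolution} gives
\begin{equation}\label{recover}
W_1=H^0(Q \otimes F), \qquad W_0=H^0(U^* \otimes K),
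\end{equation}
where $K$ is the kernel of the evaluation map $W_1 \otimes Q^* \to F$, and $f_W$ is the inclusion of $K=W_0 \otimes U$. The same lemma shows that $Q \otimes F$ and $U^* \otimes K$ have no higher cohomology.

\subsection{Rank 2 and 3 cases}

\begin{prop}\label{small}
Let $r=2$ or $3$. The representation with $W_0=W_1=L_r$, in which $T_i$ is the action of $a_i$, is nondegenerate.
\end{prop}

\begin{proof}
The Casimir element acts on $L_r \otimes V=L_r \otimes L_5$ as $C \otimes 1+1 \otimes C+2\delta_W$. So $2\delta_W$ acts on a summand $L_n$ by the scalar $n^2-r^2-24$. We have
$$ L_2 \otimes L_5=L_4 \oplus L_6, \qquad L_3 \otimes L_5=L_3 \oplus L_5 \oplus L_7. $$
The scalars are $-12, 8$ in the first case and $-24,-8,16$ in the second.
\end{proof}

\subsection{Higher rank cases}

We compare the two notions of stability first, so that stable bundles can be found on the side of the quiver.

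\begin{prop}\label{stability}
A nonzero nondegenerate representation $W$ is semistable. It is stable if and only if $E_W$ is stable.
\end{prop}

\begin{proof}
For a subrepresentation $W' \subset W$, the map $\delta_{W'}$ is a restriction of $\delta_W$, so it is injective. Hence $\theta(W') \leq 0$.

Suppose that $\theta(W')=0$ and $0 \neq W' \neq W$. Then $W'$ and $W/W'$ are nondegenerate. Since $f_{W/W'}$ is injective, the snake lemma shows that $E_{W'}$ embeds in $E_W$. So $E_W$ is not stable.

Conversely, if $E_W$ is not stable, it contains an Ulrich bundle of smaller positive rank. By Proposition \ref{classification} this is $E_{W'}$ for a nondegenerate $W'$. The constructions in \eqref{recover} preserve injections, so $W'$ is a nonzero proper subrepresentation of $W$ with $\theta(W')=0$.
\end{proof}

Let $\cR^{\circ}=\{\det\delta_W \neq 0\} \subset \cR$ be the open set of nondegenerate representations.

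\begin{prop}\label{existence}
Stable Ulrich bundles of rank $r$ exist on $V_5$ for all $r \geq 2$.
\end{prop}

\begin{proof}
Since $r$ is a sum of 2's and 3's, a direct sum of the representations in Proposition \ref{small} gives a point of $\cR^{\circ}$. The set $\cR^s$ is also nonempty. To see this, take $W_0=W_1=L_r$ with the maps $\id,e,f$, where $e,f$ are the standard generators of $\mathfrak{sl}_2$. A subrepresentation has $W_0' \subset W_1'$. If equality holds, then $W_0'$ is a submodule of $L_r$, so it is $0$ or $L_r$. Thus this representation is stable.

The nonempty open subsets $\cR^{\circ}$ and $\cR^s$ of the affine space $\cR$ must meet, and Propositions \ref{criterion} and \ref{stability} finish the proof.
\end{proof}

By Proposition \ref{stability}, $\cR^{\circ} \subset \cR^{ss}$. A Jordan--H\"older filtration of a semistable $W$ makes $\delta_W$ block triangular with square diagonal blocks, so $W$ is nondegenerate if and only if its stable factors are. Therefore $\cR^{\circ}=\pi^{-1}(\cM^{\circ})$ for an open subset
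$$ \cM^{\circ}=\{ [W] : \det\delta_W \neq 0 \} \subset \Mss. $$
Then $\cM^{\circ}$ is a good quotient of the irreducible affine variety $\cR^{\circ}$. In particular it is a categorical quotient, and it is irreducible and affine.

\begin{theo}\label{main}
Let $r \geq 2$.
\begin{enumerate}
\item The assignment $W \mapsto E_W$ defines an isomorphism of schemes $\psi \colon \cM^{\circ} \to M(r)$.
\item Its inverse $\varphi$ takes stable bundles to stable representations, and strictly semistable bundles to strictly semistable representations.
\item The map $\varphi$ restricts to an isomorphism $M^s(r) \cong \cM^{\circ} \cap \Ms$. This variety is nonempty, smooth and irreducible of dimension $r^2+1$.
\end{enumerate}
\end{theo}

\begin{proof}
(1) The bundles $E_W$ form a family over $\cR^{\circ}$. Its classifying morphism $c \colon \cR^{\circ} \to M(r)$ is $G$-invariant, so $c=\psi\pi$ for a morphism $\psi \colon \cM^{\circ} \to M(r)$.

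To construct the inverse, we apply \eqref{recover} in families, as is standard for Kronecker modules (cf. \cite{AK}). Let $\cE$ be a family of Ulrich bundles of rank $r$ over a scheme $S$, let $p \colon S \times X \to S$ be the projection, and put $\cF=\cE(-1)$. Define
$$ \cW_1=p_*(Q \otimes \cF), \qquad \cK=\Ker(\cW_1 \boxtimes Q^* \to \cF), \qquad \cW_0=p_*(U^* \otimes \cK). $$
By cohomology and base change, $\cW_1$ is locally free of rank $r$ and commutes with base change. The map to $\cF$ is surjective on each fiber of $p$, so $\cK$ is locally free and commutes with base change. The same then holds for $\cW_0$, which has rank $r$, and $\cW_0 \boxtimes U \to \cK$ is an isomorphism because it is one on each fiber. We obtain an exact sequence
$$ 0 \to \cW_0 \boxtimes U \to \cW_1 \boxtimes Q^* \to \cF \to 0, $$
whose first map is given by three maps $\cW_0 \to \cW_1$, by Lemma \ref{cohomology}(3).

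Trivializing $\cW_0$ and $\cW_1$ gives, locally on $S$, morphisms to $\cR^{\circ}$ along which the family $(E_W)$ pulls back to $\cE$. A change of trivialization acts through $G$, so their composites with $\pi$ glue to a morphism $S \to \cM^{\circ}$, compatibly with base change. This rule is induced by a morphism $\varphi \colon M(r) \to \cM^{\circ}$.

For the family over $\cR^{\circ}$ the construction returns the universal triple of matrices, so $\varphi c=\pi$. Hence $\varphi\psi\pi=\pi$, and $\varphi\psi=\id$ because $\pi$ is a categorical quotient. We also get $\psi\varphi c=c$. Every classifying morphism $S \to M(r)$ factors locally through $c$, so it is unchanged by composition with $\psi\varphi$. The uniqueness in the universal property of $M(r)$ gives $\psi\varphi=\id$.

(2) This is Proposition \ref{stability}.

(3) This follows from (1), (2), Proposition \ref{existence} and Theorem \ref{King}.
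\end{proof}

The stable bundles $E_W$ with $W \in \cR^{\circ} \cap \cR^s$ thus form a family with $r^2+1$ moduli. Stable bundles are indecomposable, so $V_5$ is Ulrich-wild, and Theorem \ref{intro} is proved.

\medskip

Lee and Park state their result \cite[Theorem 3.10]{LP} in the language of derived categories, and we now translate Theorem \ref{main} into that language. They use the fully faithful functor $\iota \colon \mathrm{D}^b(\CC\Gamma\text{-mod}) \to \mathrm{D}^b(V_5)$ which sends $W$ to the complex $f_W$ placed in degrees $-1,0$. Their semiorthogonal projection is its left adjoint $\iota^*$. They put $R_{\bullet}=\iota^*\cO(2)[-2]$ and define stability by the character $\chi(R_{\bullet},-)$.

\begin{coro}\label{derived}
We have $\chi(R_{\bullet},-)=5\theta$. The maps $\varphi$ and $\psi$ are given by $E \mapsto \iota^*(E(-1))$ and $W \mapsto (\iota W)(1)$, and
$$ \varphi(M(r))=\{ [W] \in \Mss : \Hom(R_{\bullet},W)=0 \text{ and } f_W \text{ is injective} \}. $$
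The same conditions describe $\varphi(M^s(r))$ in $\Ms$. In both cases the second condition follows from the first.
\end{coro}

\begin{proof}
For nondegenerate $W$ we have $\iota W \cong E_W(-1)$ by \eqref{resolution}, and $\iota^*\iota W \cong W$. This identifies the maps. For any $W$, adjunction gives $\Hom(R_{\bullet},W[i])=H^{i+2}((\iota W)(-2))$. By the computation in the proof of Proposition \ref{criterion}, this group is $\Ker\delta_W$ for $i=0$, is $\Coker\delta_W$ for $i=1$, and vanishes otherwise. Hence $\chi(R_{\bullet},W)=5\theta(W)$. For dimension vector $(r,r)$, the condition $\Hom(R_{\bullet},W)=0$ therefore means that $W$ is nondegenerate, and then $f_W$ is injective.
\end{proof}

We end with two remarks. The only solutions of $n^2-r^2=24$ in positive integers are $(r,n)=(1,5)$ and $(5,7)$. So the construction of Proposition \ref{small} gives an explicit $\operatorname{SL}_2$-equivariant Ulrich bundle from $L_r$ for every $r \neq 1,5$. For earlier equivariant examples, see \cite{Sanna} in rank 2, \cite{AC} in rank 3, and \cite{FP} on Veronese 3-folds. Finally, our argument depends on the tautological bundles of $V_5$, and it does not replace the methods of \cite{CFK} for the other del Pezzo 3-folds.

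\begin{thebibliography}{99}

\bibitem{AK} L. \'Alvarez-C\'onsul and A. King, \emph{A functorial construction of moduli of sheaves}, Invent. Math. 168 (2007), 613--666.

\bibitem{AC} E. Arrondo and L. Costa, \emph{Vector bundles on Fano 3-folds without intermediate cohomology}, Comm. Algebra 28 (2000), 3899--3911.

\bibitem{AG} E. Arrondo and B. Gra\~na, \emph{Vector bundles on $G(1,4)$ without intermediate cohomology}, J. Algebra 214 (1999), 128--142.

\bibitem{Beauville} A. Beauville, \emph{An introduction to Ulrich bundles}, Eur. J. Math. 4 (2018), 26--36.

\bibitem{Bott} R. Bott, \emph{Homogeneous vector bundles}, Ann. of Math. 66 (1957), 203--248.

\bibitem{CH} M. Casanellas and R. Hartshorne, \emph{Stable Ulrich bundles}, with an appendix by F. Gei{\ss} and F.-O. Schreyer, Internat. J. Math. 23 (2012), 1250083.

\bibitem{CFK} C. Ciliberto, F. Flamini and A. L. Knutsen, \emph{Ulrich bundles on Del Pezzo threefolds}, arXiv:2205.13193.

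\bibitem{CF} G. Comaschi and D. Faenzi, \emph{Higher-rank instanton sheaves on Fano threefolds}, arXiv:2504.13505.

\bibitem{Faenzi} D. Faenzi, \emph{Bundles over the Fano threefold $V_5$}, Comm. Algebra 33 (2005), 3061--3080.

\bibitem{FaenziInst} D. Faenzi, \emph{Even and odd instanton bundles on Fano threefolds of Picard number one}, Manuscripta Math. 144 (2014), 199--239.

\bibitem{FP} D. Faenzi and V. do Valle Pretti, \emph{Ulrich ranks of Veronese varieties and equivariant instantons}, arXiv:2405.12574.

\bibitem{Horrocks} G. Horrocks, \emph{Vector bundles on the punctured spectrum of a local ring}, Proc. London Math. Soc. 14 (1964), 689--713.

\bibitem{HL} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves}, second edition, Cambridge University Press, 2010.

\bibitem{IM} A. Iliev and L. Manivel, \emph{Severi varieties and their varieties of reductions}, J. Reine Angew. Math. 585 (2005), 93--139.

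\bibitem{IP} V. A. Iskovskikh and Yu. G. Prokhorov, \emph{Fano varieties}, Algebraic Geometry V, Encyclopaedia Math. Sci. 47, Springer, 1999.

\bibitem{King} A. D. King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. Oxford 45 (1994), 515--530.

\bibitem{Kuznetsov} A. Kuznetsov, \emph{Instanton bundles on Fano threefolds}, Cent. Eur. J. Math. 10 (2012), 1198--1231.

\bibitem{LP} K.-S. Lee and K.-D. Park, \emph{Moduli spaces of Ulrich bundles on the Fano 3-fold $V_5$}, J. Algebra 574 (2021), 262--277.

\bibitem{MU} S. Mukai and H. Umemura, \emph{Minimal rational threefolds}, in Algebraic Geometry (Tokyo/Kyoto, 1982), Lecture Notes in Math. 1016, Springer, 1983, 490--518.

\bibitem{Orlov} D. O. Orlov, \emph{Exceptional set of vector bundles on the variety $V_5$}, Vestnik Moskov. Univ. Ser. I Mat. Mekh. (1991), no. 5, 69--71.

\bibitem{Ottaviani} G. Ottaviani, \emph{Some extensions of Horrocks criterion to vector bundles on Grassmannians and quadrics}, Ann. Mat. Pura Appl. 155 (1989), 317--341.

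\bibitem{Qin} X. Qin, \emph{Compactification of the moduli space of minimal instantons on the Fano 3-fold $V_5$}, arXiv:1810.04737.

\bibitem{Reineke} M. Reineke, \emph{Moduli of representations of quivers}, in Trends in Representation Theory of Algebras and Related Topics, Eur. Math. Soc., 2008, 589--637.

\bibitem{Sanna} G. Sanna, \emph{Rational curves and instantons on the Fano threefold $Y_5$}, arXiv:1411.7994.

\bibitem{Schofield} A. Schofield, \emph{Semi-invariants of quivers}, J. London Math. Soc. 43 (1991), 385--395.

\end{thebibliography}

\end{document}
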